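\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\def\mn{\medskip\noindent}
\def\ep{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\sd{\mathbin{\triangle}}

\begin{document}

\title{The Exact Phase Transition of the\\ One-Sided Rebellious Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the one-sided rebellious voter model, the voter at $i\in\ZZ$ changes opinion at rate $\alpha$ if $i$ and $i+1$ disagree, and at an additional rate $1-\alpha$ if $i+1$ and $i+2$ disagree. We prove that the opinion of a lone dissenter survives with probability $(1-2\alpha)^+/(1-\alpha)$, and that the boundary between two half lines of opposite opinion consists of a single edge a fraction $(2\alpha-1)^+/\alpha$ of the time. Swart and Vrbensk\'y conjectured both formulas in 2010 on the basis of simulations. In particular, the two opinions can coexist if and only if $\alpha<1/2$. We also find all translation invariant stationary distributions and several critical exponents. The proofs rest on the discovery that the generator of the dual process has an explicit square root.
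\end{abstract}

\section{Introduction}

The voter model of Holley and Liggett \cite{HL} has linear flip rates, and on $\ZZ$ it clusters: any two voters agree with probability tending to 1. Beginning with Cox and Durrett \cite{CD91}, much work has gone into what happens when the rates are nonlinear. Can an opinion held by one voter survive? Is there a stationary distribution in which both opinions are present? At what parameter value do the answers change? Liggett \cite{L94} settled the coexistence question for the threshold voter model. Huo and Durrett \cite{HD} studied survival for their zealot voter model on trees. Its dual is a branching random walk whose particles interact when they collide, and comparisons with noninteracting walks give upper and lower bounds that do not meet. This is the usual situation: the collisions are what make critical values hard to find.

Here we answer the three questions exactly for another nonlinear voter model with a dual of this kind. It is the one-sided version of the rebellious voter model of Sturm and Swart \cite{SS}, which is recalled in the opening paragraph of \cite{HD}. The state at time $t$ is $\xi_t:\ZZ\to\{0,1\}$. Throughout the paper
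$$
0<\alpha<1\qquad\hbox{and}\qquad \beta=1-\alpha .
$$
The opinion at $i$ flips at rate
$$
\alpha\, 1_{\{\xi(i)\ne\xi(i+1)\}}+\beta\, 1_{\{\xi(i+1)\ne\xi(i+2)\}} .
$$
The first term is imitation. The second gives an advantage to the opinion that is locally rare, as in the competition model of Neuhauser and Pacala \cite{NP}.

For the two-sided version, Sturm and Swart \cite{SS} proved coexistence and complete convergence when $\alpha$ is close to 0, and left open whether there is clustering for any $\alpha<1$. Swart \cite{S13} showed, for a class of such systems, that clustering would follow from a strong form of interface tightness. Swart and Vrbensk\'y \cite{SV} simulated both versions. They saw a transition in each, and noticed that the data for the one-sided model fit two simple formulas with a critical value of exactly $1/2$. They had no explanation for this, and as far as we know none has been given since.

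The zealot voter model is additive, since a voter takes the maximum of the opinions consulted. The rebellious model is cancellative \cite{G79}, with the maximum replaced by addition mod 2. It can be built from two independent Poisson processes of marks at each site $i$.

\begin{itemize}
\item The $\alpha$-marks arrive at rate $\alpha$. Each replaces $\xi(i)$ by $\xi(i+1)$.
\item The $\beta$-marks arrive at rate $\beta$. Each replaces $\xi(i)$ by $\xi(i)+\xi(i+1)+\xi(i+2)$ mod 2.
\end{itemize}

The dual process $\zeta^A_t$ is a finite subset of $\ZZ$ with $\zeta^A_0=A$. A particle at $i$ jumps to $i+1$ at rate $\alpha$, and gives birth onto both $i+1$ and $i+2$ at rate $\beta$. Two particles on the same site annihilate. Writing $\sd$ for symmetric difference, the generator is
\begin{equation}\label{gen}
Lf(A)=\sum_{i\in A}\Big(\alpha\big[f(A\sd\{i,i+1\})-f(A)\big]+\beta\big[f(A\sd\{i+1,i+2\})-f(A)\big]\Big).
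\end{equation}
The parity of $|\zeta^A_t|$ never changes, and we call a set even or odd according to its size. If one family of marks drives all the duals then $\zeta_t^{A\sd B}=\zeta^A_t\sd\zeta^B_t$. Let $\sigma_i=(-1)^{\xi(i)}$ and $\sigma_A(\xi)=\prod_{i\in A}\sigma_i$. A mark at $i\in A$ turns $\sigma_A$ into $\sigma_{A\sd\{i,i+1\}}$ or $\sigma_{A\sd\{i+1,i+2\}}$, so reading the marks backwards in time gives the duality equation
\begin{equation}\label{dual}
E\sigma_A(\xi_t)=E\sigma_{\zeta^A_t}(\xi_0),
\end{equation}
where on the right the dual is independent of $\xi_0$.

Let $I(\xi)=\{i:\xi(i)\ne\xi(i+1)\}$ be the set of {\it interfaces}. An interface at $i$ changes $I$ by $\{i-1,i\}$ at rate $\alpha$ and by $\{i-2,i-1\}$ at rate $\beta$. Thus the reflected set $-I(\xi_t)$ is also a copy of the dual. Let $\xi^0_t$ be the process started with a single 1 at the origin, and let $\xi^H_t$ be the process started with 1's on $(-\infty,0]$ and 0's elsewhere. The two order parameters are
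\begin{align*}
\rho&=P(\xi^0_t\not\equiv0\hbox{ for all }t)=P(\zeta^{\{0,1\}}_t\ne\emptyset\hbox{ for all }t),\\
\chi&=\lim_{t\to\infty}P(|I(\xi^H_t)|=1)=\lim_{t\to\infty}P(|\zeta^{\{0\}}_t|=1).
\end{align*}
The limit exists by Lemma \ref{irred}. Our main result is the conjecture of \cite{SV}.

\begin{theorem}\label{main}
For all $0<\alpha<1$,
$$
\rho=\max\left\{0,\ \frac{1-2\alpha}{1-\alpha}\right\}\qquad\hbox{and}\qquad
\chi=\max\left\{0,\ 2-\frac1\alpha\right\}.
$$
\end{theorem}

\noindent
So a dissenting opinion can survive if and only if $\alpha<1/2$. The interface of $\xi^H_t$ is tight in the sense of Cox and Durrett \cite{CD95}, meaning that its width is tight, if and only if $\alpha>1/2$. At the critical value neither holds. Half of the proof is an identity that is valid at every time.

\begin{theorem}\label{ident}
For all $t\ge0$,
$$
\alpha\,P(|I(\xi^H_t)|>1)=\beta\,P(\xi^0_t\equiv0).
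$$
\end{theorem}

\noindent
Since probabilities are at most 1, this already gives $\rho\ge1-\alpha/\beta$ and $\chi\ge1-\beta/\alpha$.

To explain where the identity comes from, let $A=\{a_1<\dots<a_n\}$ and define
\begin{equation}\label{Ddef}
Df(A)=\sum_{k=1}^n(-1)^{k-1}\big[\alpha f(A\sd\{a_k\})-\beta f(A\sd\{a_k+1\})\big].
\end{equation}
We will show that
$$
D^2=-\beta L .
$$
Hence $D$ commutes with the dynamics. It also changes the parity of the number of particles, so it links the even and odd sets, which the dual itself never connects. In the language of physics, $D$ is a supersymmetry. The idea of looking for it came from O'Brien and Fendley \cite{OF}, who wrote the Hamiltonian of a quantum Ising chain with three-spin interactions in terms of squares of operators that are linear and cubic in fermions. Our proofs use nothing from that theory.

The square root is special to the one-sided rule. We prove nothing about the two-sided model, and the method does not apply to the zealot model.

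\subsection{Results for Stationary Distributions}

If $\xi_0$ is product measure with density $1/2$, then \eqref{dual} gives $E\sigma_A(\xi_t)=P(\zeta^A_t=\emptyset)$. The $\sigma_A$ span the functions of finitely many coordinates. It follows that $\xi_t$ converges in distribution to a translation invariant stationary distribution $\nu$, with
\begin{equation}\label{nu}
\int\sigma_A\,d\nu=h(A):=P(\zeta^A_t=\emptyset\hbox{ for some }t).
\end{equation}
Let $\delta_0$ and $\delta_1$ be the point masses on the two constant configurations.

\begin{theorem}\label{erg}
(i) If $\alpha\ge1/2$, then $P(\xi_t(i)\ne\xi_t(j))\to0$ for all $i,j$ and every initial state. Every stationary distribution is a mixture of $\delta_0$ and $\delta_1$.

\noindent
(ii) If $\alpha<1/2$, then $\nu$ puts no mass on the constant configurations and
$$
\nu(\xi(0)\ne\xi(1))=\frac{1-2\alpha}{2(1-\alpha)} .
$$
If $\xi_0$ is translation invariant and almost surely not constant, then $\xi_t$ converges in distribution to $\nu$. Every translation invariant stationary distribution is a mixture of $\delta_0$, $\delta_1$ and $\nu$.
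\end{theorem}

\noindent
Once Theorem \ref{main} is known, the convergence statement can be proved by the strategy of Bramson, Ding and Durrett \cite{BDD} and Sturm and Swart \cite{SS}. We show that a surviving dual becomes large, and that the parity of the number of 1's in a large set is close to a fair coin flip.

\mn
{\bf Remark.} The critical value carries over to trees, the setting of \cite{HD}. Fix an end of an infinite, locally finite tree, and let the next two vertices on the ray from $x$ to that end play the roles of $i+1$ and $i+2$. On each such ray the process is a copy of our model restricted to a half line. So, whatever the degrees, there is clustering when $\alpha\ge1/2$. When $\alpha<1/2$, the limit from product measure with density $1/2$ is a stationary distribution in which any two neighbors disagree with probability $(1-2\alpha)/(2-2\alpha)$.

\subsection{Results near the Critical Value}

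The dual is a branching annihilating random walk that conserves parity. Such systems are believed to form a universality class different from that of the contact process, and what is known about their critical exponents comes from simulations and nonrigorous expansions; see \cite{J94,SV}. Theorem \ref{main} shows that in our model both order parameters vanish with exponent exactly 1. The operator $D$ gives two more exponents. Let $|\xi|$ be the number of 1's in $\xi$.

\begin{theorem}\label{expo}
(i) If $\alpha>1/2$, then $E|\xi^0_t|$ and $E|I(\xi^H_t)|$ converge to a common limit $S$, and
$$
\frac{\alpha}{2\alpha-1}\le S\le\frac{2-\alpha}{2\alpha-1}.
$$
(ii) If $\alpha=1/2$, then for every $t>0$
$$
1\le\frac1t\int_0^tE|\zeta^{\{0,1\}}_s|\,ds\le3 .
$$
\end{theorem}

\noindent
Part (i) gives the strong interface tightness of \cite{S13} for every $\alpha>1/2$, and shows that the mean size of the interface diverges with exponent 1. Part (ii) says that, although the critical dual started from two particles dies out, its mean size neither grows nor decays. Jensen \cite{J94} conjectured from simulations of a related walk that the corresponding exponent $\eta$ is exactly 0. Part (ii) proves this for our model in time-averaged form. We do not know how fast the survival probability decays when $\alpha=1/2$.

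\section{Proof of Theorems \ref{main} and \ref{ident}}

The argument is divided into four steps.

\begin{itemize}
\item We check by algebra that $D^2=-\beta L$.
\item We deduce that $D$ commutes with the semigroup of the dual.
\item Applying $D$ to the extinction probability, we obtain Theorem \ref{ident} and one equation for the order parameters.
\item Averaging the same relation over the subsets of a long interval, we obtain a second equation. The two equations have only one solution.
\end{itemize}

\subsection{Step 1: A square root of the generator}

\begin{lemma}\label{root}
$D^2f=-\beta Lf$ for every real function $f$ on the finite subsets of $\ZZ$.
\end{lemma}

\begin{proof}
Let $s_i(A)=(-1)^{|A\cap(-\infty,i)|}$, and define operators by
$$
\phi_if(A)=s_i(A)f(A\sd\{i\}),\quad n_if(A)=1_{\{i\in A\}}f(A),\quad T_if(A)=f(A\sd\{i,i+1\}).
$$
The $\phi_i$ are the Jordan--Wigner fermions, and the $n_i$ are commuting projections. Changing $A$ at $i$ reverses the sign of $s_j(A)$ when $j>i$ and preserves it when $j\le i$. From this we get
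\begin{gather}
\phi_i^2=1,\qquad \phi_in_i=(1-n_i)\phi_i,\qquad \phi_i\phi_{i+1}=(2n_i-1)T_i,\label{rel1}\\
\phi_i\phi_j=-\phi_j\phi_i\quad\hbox{and}\quad n_i\phi_j=\phi_jn_i\quad\hbox{for }i\ne j.\label{rel2}
\end{gather}
For the last formula in \eqref{rel1}, note that $s_i(A)s_{i+1}(A\sd\{i\})$ is $1$ if $i\in A$ and $-1$ if not.

If $i=a_k$ then $s_i(A)=(-1)^{k-1}$ and $s_{i+1}(A)=(-1)^k$. So \eqref{Ddef} and \eqref{gen} become
$$
D=\sum_iq_i,\quad q_i=n_i(\alpha\phi_i+\beta\phi_{i+1}),\qquad
L=\sum_in_i\big[\alpha(T_i-1)+\beta(T_{i+1}-1)\big].
$$
For a given $A$, only finitely many of the numbers $q_iq_jf(A)$ are nonzero, so we may group the terms of $D^2$ as we please. There are three cases.

First, if $|i-j|\ge2$ then $q_i$ and $q_j$ involve disjoint sets of indices, and $q_iq_j+q_jq_i=0$ by \eqref{rel2}.

Second, $n_i\phi_in_i=n_i(1-n_i)\phi_i=0$, so
\begin{equation}\label{sq}
q_i^2=\beta n_i\phi_{i+1}(\alpha\phi_i+\beta\phi_{i+1})=\beta^2n_i-\alpha\beta\,n_iT_i .
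\end{equation}

Third, let $j=i+1$. By \eqref{rel1} and \eqref{rel2},
\begin{align*}
\phi_jq_j+q_j\phi_j&=\alpha(\phi_jn_j\phi_j+n_j)+\beta(\phi_jn_j\phi_{j+1}+n_j\phi_{j+1}\phi_j)\\
&=\alpha+\beta(1-2n_j)\phi_j\phi_{j+1}=\alpha-\beta T_j .
\end{align*}
Since $n_i$ commutes with $q_j$ and $\phi_i$ anticommutes with it,
\begin{equation}\label{cross}
q_iq_{i+1}+q_{i+1}q_i=\beta n_i(\phi_jq_j+q_j\phi_j)=\alpha\beta\,n_i-\beta^2n_iT_{i+1}.
\end{equation}
The sum of \eqref{sq} and \eqref{cross} is $-\beta n_i[\alpha(T_i-1)+\beta(T_{i+1}-1)]$. Summing over $i$ completes the proof.
\end{proof}

\subsection{Step 2: Commuting with the semigroup}

Let $w(A)=1+\max_{a\in A}|a|$, with $w(\emptyset)=1$, and note that $|A|\le2w(A)$. The leftmost particle of the dual never moves left. The rightmost site visited so far can advance only when there is a mark at that site or the one before it, and then by at most 2. Hence there is a rate 2 Poisson process $\Pi_t$ with
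\begin{equation}\label{speed}
\sup_{s\le t}w(\zeta^A_s)\le w(A)+2\Pi_t .
\end{equation}
In particular the dual does not explode. We say that $f$ has {\it polynomial growth} if $|f|\le Cw^k$ for some $C$ and $k$. Let $P_tf(A)=Ef(\zeta^A_t)$. The operators $D$ and $L$ preserve polynomial growth. By \eqref{speed} so does $P_t$, with constants that are uniform on bounded time intervals.

\begin{lemma}\label{comm}
If $f$ has polynomial growth then $DP_tf=P_tDf$.
\end{lemma}

\begin{proof}
Let $u(t,A)=DP_tf(A)$, which is a finite linear combination of values of $P_tf$. Lemma \ref{root} implies $DL=LD$, so the backward equation gives
$$
\frac{\partial u}{\partial t}=DLP_tf=Lu,\qquad u(0,\cdot)=Df .
$$
Therefore $u(t-s,\zeta^A_s)$, $0\le s\le t$, is a local martingale. By \eqref{speed} it is dominated by an integrable random variable, so it is a martingale. Equating its means at $s=0$ and $s=t$ gives the result.
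\end{proof}

\subsection{Step 3: The first equation}

The {\it shape} of a nonempty finite set is its translate with leftmost point 0. The shape of $\zeta_t$ is a Markov chain, which is killed if the dual dies out.

\begin{lemma}\label{irred}
The odd shapes form an irreducible class, and so do the nonempty even shapes. Consequently $\lim_{t\to\infty}P(|\zeta^A_t|=1)$ exists and has the same value $\chi$ for all odd $A$. It is positive if and only if the odd class is positive recurrent.
\end{lemma}

\begin{proof}
A birth by the particle at $i$ does not remove that particle, and is undone by a second birth at $i$. So it is enough to show that births alone can reduce any nonempty $A$ to a set of diameter at most 1, that is, to a single point or an adjacent pair.

Suppose that $r=\max A\ge\min A+2$. If $r-2\notin A$, let $j$ be the largest point of $A$ below $r-2$. A birth at $j$ fills $j+1$ and does not affect any site $\ge r$. Repeating this if necessary, we arrive at a state in which $r-2$ is occupied. A birth at $r-2$ now removes $r$. The leftmost point has not changed, so the diameter has decreased. This proves irreducibility. The remaining claims are the convergence theorem for continuous time Markov chains.
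\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
Let $f$ be the indicator of the empty set. The set $A\sd\{a_k+1\}$ contains $a_k$, so it is never empty, while $A\sd\{a_k\}$ is empty only when $|A|=1$. Thus $Df(A)=\alpha1_{\{|A|=1\}}$, and Lemma \ref{comm} gives
\begin{equation}\label{key}
DP_tf(A)=\alpha P(|\zeta^A_t|=1).
\end{equation}
When $A=\{0\}$ the left side is
$$
\alpha P_tf(\emptyset)-\beta P_tf(\{0,1\})=\alpha-\beta P(\zeta^{\{0,1\}}_t=\emptyset).
$$
Hence $\alpha P(|\zeta^{\{0\}}_t|>1)=\beta P(\zeta^{\{0,1\}}_t=\emptyset)$. Since $-I(\xi^H_t)$ and $-I(\xi^0_t)$ are copies of $\zeta^{\{0\}}_t$ and $\zeta^{\{0,1\}}_t$, this is the desired identity.
\end{proof}

As $t\to\infty$, $P_tf$ converges pointwise to the function $h$ in \eqref{nu}. Using Lemma \ref{irred} in \eqref{key}, we have
\begin{equation}\label{Dh}
Dh(A)=\begin{cases}\alpha\chi&\hbox{if $A$ is odd,}\\ 0&\hbox{if $A$ is even.}\end{cases}
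\end{equation}
The case $A=\{0\}$ is our first equation:
\begin{equation}\label{eq1}
\alpha\chi=\alpha-\beta(1-\rho).
\end{equation}

\subsection{Step 4: The second equation}

It remains to rule out the possibility that $\rho$ and $\chi$ are both positive. Let $\theta$ be the total mass that $\nu$ puts on the two constant configurations.

\begin{lemma}\label{second}
$\alpha\chi=(\alpha-\beta)\theta$.
\end{lemma}

\begin{proof}
Since $\sigma_{A\sd\{i\}}=\sigma_A\sigma_i$, it follows from \eqref{Ddef} and \eqref{nu} that
$$
Dh(A)=\int\sum_{i\in A}s_i(A)\,\sigma_A\,(\alpha\sigma_i-\beta\sigma_{i+1})\,d\nu .
$$
Let $U$ be a uniformly distributed subset of $[1,n]$. It is odd with probability $1/2$, so $E\,Dh(U)=\alpha\chi/2$ by \eqref{Dh}. On the other hand, the events $\{j\in U\}$ are independent, so for fixed $\xi$ and $1\le i\le n$,
$$
E\big[1_{\{i\in U\}}s_i(U)\sigma_U\big]
=\prod_{1\le j<i}\frac{1-\sigma_j}2\cdot\frac{\sigma_i}2\cdot\prod_{i<j\le n}\frac{1+\sigma_j}2
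=\frac{\sigma_i}2\,1_{G_{n,i}},
$$
where $G_{n,i}$ is the event that $\xi=1$ on $[1,i)$ and $\xi=0$ on $(i,n]$. Comparing the two calculations, we find that for every $n$
$$
\alpha\chi=\int F_n\,d\nu,\qquad\hbox{where}\quad F_n=\sum_{i=1}^n1_{G_{n,i}}\,(\alpha-\beta\sigma_i\sigma_{i+1}).
$$

If $j\ge i+2$ then $G_{n,i}$ and $G_{n,j}$ prescribe different values at $i+1$. So at most two of these events occur, and $|F_n|\le2$. If $\xi\equiv0$ then only $G_{n,1}$ occurs, and if $\xi\equiv1$ then only $G_{n,n}$ occurs. In both cases $F_n=\alpha-\beta$.

Since $\nu$ is translation invariant, the Poincar\'e recurrence theorem shows that $\nu$-almost every nonconstant $\xi$ has infinitely many interfaces in $[1,\infty)$. On $G_{n,i}$ the opinion changes at most once in $[1,n]$, so for such $\xi$ we have $F_n=0$ for large $n$. The lemma now follows from the bounded convergence theorem.
\end{proof}

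\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\alpha\le\beta$. The right side in Lemma \ref{second} is $\le0$, so $\chi=0$. Then \eqref{eq1} gives
$$
\rho=1-\frac\alpha\beta=\frac{1-2\alpha}{1-\alpha}.
$$
Now suppose that $\alpha>\beta$. Combining \eqref{eq1} with Lemma \ref{second}, we have
$$
\alpha-\beta+\beta\rho=\alpha\chi=(\alpha-\beta)\theta\le\alpha-\beta .
$$
This forces $\rho=0$ and $\chi=1-\beta/\alpha=2-1/\alpha$.
\end{proof}

There are only finitely many shapes of a given diameter. So by Lemma \ref{irred}, the width of $I(\xi^H_t)$ is tight when $\chi>0$ and tends to $\infty$ in probability when $\chi=0$. This justifies the comment after Theorem \ref{main}.

\section{Results for Stationary Distributions}

\subsection{Clustering}

\noindent
{\bf Theorem \ref{erg}(i).} {\it If $\alpha\ge1/2$ then the process clusters from every initial state, and every stationary distribution is a mixture of $\delta_0$ and $\delta_1$.}

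\begin{proof}
By \eqref{dual} and Theorem \ref{main},
$$
P(\xi_t(i)\ne\xi_t(i+1))\le P(\zeta^{\{i,i+1\}}_t\ne\emptyset)\to\rho=0 .
$$
A union bound handles general $i$ and $j$. If we start from a stationary distribution the left side does not depend on $t$, so it is 0 for every $i$.
\end{proof}

\subsection{Coexistence}

The first lemma says that after a long time the law of the dual changes slowly. The idea of absorbing a time shift into a small change of rates is taken from Mountford \cite{M95} and Ram\'{\i}rez and Varadhan \cite{RV}.

\begin{lemma}\label{smooth}
For fixed $A$ and $s>0$, the total variation distance between the laws of $\zeta^A_t$ and $\zeta^A_{t+s}$ tends to 0 as $t\to\infty$.
\end{lemma}

\begin{proof}
For $0\le u\le t$ let
$$
\ep(u)=\frac{s}{(1+u)\log(1+t)},
$$
and consider the dual with all rates at time $u$ multiplied by $1+\ep(u)$. The integral of $\ep$ over $[0,t]$ is $s$, so at time $t$ this process has the law of $\zeta^A_{t+s}$.

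The total jump rate of the original process in state $B$ is $|B|$. Hence the relative entropy of its path on $[0,t]$ with respect to the faster one is
$$
\int_0^t\big[\ep(u)-\log(1+\ep(u))\big]\,E|\zeta^A_u|\,du .
$$
The term in brackets is at most $\ep(u)^2/2$, and $E|\zeta^A_u|\le C_A(1+u)$ by \eqref{speed}. So the entropy is at most $C_As^2/\log(1+t)$, and Pinsker's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{grow}
If $\alpha<1/2$ then $P(0<|\zeta^A_t|\le k)\to0$ for all $A$ and $k$.
\end{lemma}

\begin{proof}
Let $p_s(B,B')$ be the transition probability of the chain of shapes. We first note that
\begin{equation}\label{null}
p_s(B,B')\to0\quad\hbox{as }s\to\infty .
\end{equation}
For odd shapes this holds because $\chi=0$. Even shapes are transient, since each leads to $\{0,1\}$ and from there to extinction.

Let $t_n\to\infty$. On the event $\{\zeta^A_{t_n}\ne\emptyset\}$, regard the shape of $\zeta^A_{t_n}$ as a point in the compact space of all subsets of $\{0,1,2,\dots\}$ that contain 0. After passing to a subsequence, these subprobability laws converge weakly to a measure $\lambda$. By Lemma \ref{smooth}, the laws at the times $t_n+s$ have the same limit. Let $m$ be the restriction of $\lambda$ to finite sets. The sets with at most $k$ points form a closed family, so it is enough to show that $m=0$.

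We claim that for every shape $B'$ and every $s>0$,
\begin{equation}\label{excess}
m(B')\ge\sum_Bm(B)\,p_s(B,B').
\end{equation}
Fix $R$ and a finite collection $\mathcal B$ of shapes, and let $R'$ be large. The events that the shape at time $t_n$ agrees with $B$ on $[0,R']$, for $B\in\mathcal B$, are disjoint. Their probabilities have limits $\ge m(B)$.

On the event for $B$, translate space so that the leftmost particle at time $t_n$ is at 0. Particles never affect sites to their left. So at time $t_n+s$ the dual agrees on $(-\infty,R']$ with a copy of $\zeta^B_s$. If this copy has shape $B'$ and its leftmost point is at most $R'-R$, then the shape at time $t_n+s$ agrees with $B'$ on $[0,R]$. Letting $n\to\infty$ and then $R'\to\infty$, we get
$$
\lambda(\hbox{sets that agree with $B'$ on $[0,R]$})\ge\sum_{B\in\mathcal B}m(B)\,p_s(B,B').
$$
Letting $R\to\infty$ and enlarging $\mathcal B$ proves \eqref{excess}.

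Let $g(B)=1-h(B)$ be the survival probability. It is 1 for odd shapes, and it is positive for even shapes by Lemma \ref{irred}, since $\rho>0$. Also $\sum_{B'}p_s(B,B')g(B')=g(B)$. If we multiply \eqref{excess} by $g(B')$ and sum over $B'$, both sides give the same finite number. Hence \eqref{excess} is an equality for every $B'$. Letting $s\to\infty$ and using \eqref{null} and dominated convergence, we conclude that $m=0$.
\end{proof}

\begin{lemma}\label{coin}
If $\xi_0$ is translation invariant and almost surely not constant, then
$$
\lim_{k\to\infty}\ \sup_{|B|\ge k}|E\sigma_B(\xi_2)|=0 .
$$
\end{lemma}

\begin{proof}
Given $\ep>0$, choose $K$ so that $\xi_0$ is constant on $[1,K]$ with probability less than $\ep$. If $|B|\ge k$, we can select $\ell\ge k/(K+3)$ points $a\in B$ for which the windows $W_a=[a-2,a+K]$ are disjoint. Call a selected point $a$ {\it ready} if $\xi_0$ is not constant on $[a+1,a+K]$. By Markov's inequality, at least $\ell/2$ points are ready with probability at least $1-2\ep$.

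If $a$ is ready, let $j$ be the first interface of $\xi_0$ in $[a+1,a+K-1]$. Call $a$ {\it good} if, in addition, the following two things happen.

\begin{itemize}
\item During $[0,1]$, the only marks in $W_a$ are one $\alpha$-mark at each of the sites $j,j-1,\dots,a+2$, in this order. If $j=a+1$ there are no marks.
\item During $(1,2]$, there are no marks in $W_a$, except possibly $\beta$-marks at $a$.
\end{itemize}

\noindent
Given $\xi_0$, the ready points are good independently, each with probability at least some $c=c(K,\alpha)>0$. The definition does not involve the $\beta$-marks at selected points during $(1,2]$.

If $a$ is good then $\xi_t(a+1)\ne\xi_t(a+2)$ for $1\le t\le2$, so each $\beta$-mark at $a$ in that period flips the opinion at $a$. These flips affect no other site by time 2, because $a-1$ and $a-2$ have no marks. Condition on $\xi_0$ and on all marks except the $\beta$-marks at good points during $(1,2]$. If there are $G$ good points, then $\sigma_B(\xi_2)$ is a known sign times $(-1)^Z$, where $Z$ is Poisson with mean $\beta G$. Therefore
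$$
|E\sigma_B(\xi_2)|\le Ee^{-2\beta G}\le2\ep+\big[1-c(1-e^{-2\beta})\big]^{\ell/2}.
$$
Now let $k\to\infty$ and then $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}(ii)]
Since $\chi=0$ and $\alpha\ne\beta$, Lemma \ref{second} gives $\theta=0$. By \eqref{nu},
$$
\nu(\xi(0)\ne\xi(1))=\frac{1-h(\{0,1\})}2=\frac\rho2 ,
$$
and Theorem \ref{main} evaluates the right side.

For the convergence, let $F(B)=E\sigma_B(\xi_2)$, so that $F(\emptyset)=1$. Duality gives $E\sigma_A(\xi_{t+2})=EF(\zeta^A_t)$. Thus for every $k$,
$$
\big|E\sigma_A(\xi_{t+2})-P(\zeta^A_t=\emptyset)\big|\le P(0<|\zeta^A_t|\le k)+\sup_{|B|\ge k}|F(B)| .
$$
By Lemmas \ref{grow} and \ref{coin}, $E\sigma_A(\xi_t)\to h(A)$ for all $A$. That is, $\xi_t$ converges in distribution to $\nu$.

Finally, take a translation invariant stationary distribution and subtract its atoms at the two constant configurations. What remains is stationary and translation invariant, so by the convergence just proved it is a multiple of $\nu$.
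\end{proof}

\section{Results near the Critical Value}

To prove Theorem \ref{expo}, we apply $D$ to a second function. For $A=\{a_1<\dots<a_n\}$ let
$$
M(A)=a_n-a_{n-1}+a_{n-2}-\dots\pm a_1,\qquad M(\emptyset)=0 .
$$
This function has polynomial growth. If $A$ is odd then $\min A\le M(A)\le\max A$. If $\xi$ has finitely many 1's then $M(-I(\xi))=|\xi|$.

\subsection{An identity for the mean number of particles}

\begin{lemma}\label{DM}
We have
$$
DM(A)=\begin{cases}(\alpha-\beta)M(A)+\beta|A|&\hbox{if $A$ is even,}\\ -\beta|A|&\hbox{if $A$ is odd.}\end{cases}
$$
\end{lemma}

\begin{proof}
Let $F(i)=M(A\sd\{i\})$. For any finite set $B$,
$$
M(B)=\sum_{j\in\ZZ}\Big(1_{\{|B\cap(j,\infty)|\ \rm odd\}}-1_{\{|B|\ {\rm odd},\ j<0\}}\Big).
$$
The sums for $B=A\sd\{i\}$ and $B=A\sd\{i+1\}$ differ only in the term $j=i$. So, with $a_{n+1}=\infty$,
$$
F(i+1)-F(i)=(-1)^{n-k}\quad\hbox{when }a_k\le i<a_{k+1}.
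$$
Using this at $i=a_k$ in \eqref{Ddef} gives
$$
DM(A)=(\alpha-\beta)\sum_{k=1}^n(-1)^{k-1}F(a_k)+(-1)^n\beta n .
$$
If $n$ is even then $F(a_{2j-1})-F(a_{2j})=a_{2j}-a_{2j-1}$, so the sum equals $M(A)$. If $n$ is odd then $F(a_{2j+1})-F(a_{2j})=-(a_{2j+1}-a_{2j})$, while $F(a_1)=\sum_j(a_{2j+1}-a_{2j})$, so the sum is 0.
\end{proof}

Write $N_t=|\zeta^{\{0\}}_t|$ and $N'_t=|\zeta^{\{0,1\}}_t|$.

\begin{lemma}\label{mean}
For every $\alpha$ we have $EM(\zeta^{\{0,1\}}_t)=EN_t$ and
\begin{equation}\label{vel}
EM(\zeta^{\{0\}}_t)=\int_0^t\big[(\alpha-\beta)EN_s+\beta EN'_s\big]\,ds .
\end{equation}
If $\alpha\ge1/2$, this quantity lies between $\alpha t$ and $(2-\alpha)t$.
\end{lemma}

\begin{proof}
Evaluate $DP_tM=P_tDM$ at $\{0\}$. The left side is $-\beta EM(\zeta^{\{0,1\}}_t)$. By Lemma \ref{DM} the right side is $-\beta EN_t$. This proves the first claim.

For any $f$ we have $Df(\emptyset)=0$, so Lemma \ref{root} gives
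$$
Lf(\{0\})=-\beta^{-1}D(Df)(\{0\})=Df(\{0,1\}).
$$
Taking $f=P_tM$ and using the backward equation and Lemma \ref{comm},
$$
\frac d{dt}EM(\zeta^{\{0\}}_t)=DP_tM(\{0,1\})=E\,DM(\zeta^{\{0,1\}}_t).
$$
By Lemma \ref{DM} and the first claim, the right side is $(\alpha-\beta)EN_t+\beta EN'_t$. This proves \eqref{vel}.

For the bounds, it is enough to estimate the two edges of $\zeta^{\{0\}}_t$. The left edge never decreases, and it increases by at least 1 at rate $\alpha$. So its mean is at least $\alpha t$.

If the right edge is at $r$, the particle there moves it up by 1 at rate $\alpha$ and by 2 at rate $\beta$. A particle at $r-1$, if there is one, moves it up by 1 at rate $\beta$ and down by at least 2 at rate $\alpha$. This is a net drift of at most $\beta-2\alpha<0$. No other transition increases the right edge. So its mean is at most $(\alpha+2\beta)t=(2-\alpha)t$.
\end{proof}

\subsection{Proof of Theorem \ref{expo}}

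If $\alpha=\beta=1/2$, then Lemma \ref{mean} says that
$$
\frac t2\le\frac12\int_0^tEN'_s\,ds\le\frac{3t}2,
$$
which is (ii).

Now let $\alpha>1/2$. Since $\chi>0$, the odd shapes have a stationary distribution $\pi$, and $\pi(\{0\})=\chi$. Let $S=\sum_B\pi(B)|B|$. By Fatou's lemma and Lemma \ref{mean},
$$
(\alpha-\beta)S\le\liminf_{t\to\infty}\frac1t\int_0^t(\alpha-\beta)EN_s\,ds\le2-\alpha,
$$
so $S$ is finite. Stationarity implies $\pi(B)\ge\chi\,p_t(\{0\},B)$ for all $B$ and $t$. Hence the $N_t$ are uniformly integrable and $EN_t\to S$. Since
$$
E|I(\xi^H_t)|=EN_t\qquad\hbox{and}\qquad E|\xi^0_t|=EM(\zeta^{\{0,1\}}_t)=EN_t,
$$
both means in the theorem converge to $S$.

Next, $\zeta^{\{0,1\}}_t=\zeta^{\{0\}}_t\sd\zeta^{\{1\}}_t$, so the $N'_t$ are uniformly integrable as well. They tend to 0 almost surely because $\rho=0$, and therefore $EN'_t\to0$. Dividing \eqref{vel} by $t$ and letting $t\to\infty$, we obtain
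$$
\alpha\le(2\alpha-1)S\le2-\alpha ,
$$
which proves (i). \qed

\end{document}
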